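\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\mad}{\operatorname{mad}}

\title{Graphs without a $(k+1)$-connected subgraph are $9k/4$-choosable for large $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1978, Matula asked whether $2k$ colours suffice for every graph with no $(k+1)$-connected subgraph. The best known general bound was $3k-1$, and degeneracy cannot give less than about $17k/6$. We prove that $9k/4$ colours suffice when $k$ is large, even for list colouring.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or parallel edges. A graph is \emph{$k$-connected} if it has more than $k$ vertices and cannot be disconnected by deleting fewer than $k$ of them. It is \emph{$q$-choosable} if it can be properly coloured from any lists of at least $q$ colours assigned to its vertices.

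Extending the terminology of~\cite{BFNSSTT}, we say that a graph is \emph{$k$-fragile} if none of its subgraphs is $(k+1)$-connected. Mader~\cite{Mader72} proved that such graphs have average degree less than $4k$. We use the following sharper bound of Bernshteyn and Kostochka~\cite{BK}.

\begin{theorem}\label{th:bk}
If $k\ge 2$ and $n\ge 5k/2$, then every $k$-fragile graph on $n$ vertices has at most $\frac{19}{12}k(n-k)$ edges.
\end{theorem}

A $k$-fragile graph may need $2k$ colours. Take $k$ disjoint copies of $K_k$, and for each set $S$ containing one vertex from each copy, add a new $K_k$ complete to $S$. This graph is $k$-fragile, and in any proper colouring one of the sets $S$ receives $k$ distinct colours. Matula~\cite{Matula} gave the first examples of chromatic number $2k$ and asked whether $2k$ colours always suffice (see~\cite{KroneMin} for the history). This is clear for $k=1$. Bonnet, Feghali, Nguyen, Scott, Seymour, Thomass\'e and Trotignon~\cite{BFNSSTT} proved it for $k=2$.

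For general $k$, the best known bound is $3k-1$. It follows from the work of Nguyen~\cite{Nguyen} on highly connected subgraphs of large chromatic number, a subject developed in~\cite{AKSST,CPST,GN,Polavarapu}. Krone~\cite{KroneMin} showed that $k$-fragile graphs are in fact $(3k-2)$-degenerate. Neither argument can go much further. The precolouring statement behind the first is false with $3k-2$ colours~\cite{Nguyen}, and there are $k$-fragile graphs of minimum degree $17k/6-O(1)$~\cite{KroneMin}. Our main result removes three quarters of the gap between $2k$ and $3k$.

\begin{theorem}\label{th:main}
For all sufficiently large $k$, every graph with no $(k+1)$-connected subgraph is $9k/4$-choosable.
\end{theorem}

In particular, the largest chromatic number of a $k$-fragile graph is smaller than the largest degeneracy by a constant factor. We do not settle Matula's question, and the $2k$ above remains the best known lower bound.

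The main ingredient of the proof is a theorem on arbitrary graphs (Theorem~\ref{th:frac}). It bounds fractional list colouring in the manner of Reed's conjecture, but with average degree in place of maximum degree. Section~\ref{sec:p} contains the proof of Theorem~\ref{th:main}, and Section~\ref{sec:c} gives some further consequences and questions.

\section{Proof of Theorem~\ref{th:main}}\label{sec:p}

Call a real number $\gamma\in(0,2]$ \emph{admissible} if, for all sufficiently large $k$, every $k$-fragile graph $G$ has at most $\gamma k|V(G)|$ edges. By Theorem~\ref{th:bk}, the number $19/12$ is admissible; the bound is trivial for graphs with fewer than $5k/2$ vertices. We prove the following more precise statement.

\begin{theorem}\label{th:main2}
Let $\gamma$ be admissible and let $\eps>0$. For all sufficiently large $k$, every $k$-fragile graph is $\left(\frac{8\gamma+3}{7}+\eps\right)k$-choosable.
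\end{theorem}

For $\gamma=19/12$ we have $(8\gamma+3)/7=47/21<9/4$, so Theorem~\ref{th:main} follows.

The proof goes as follows. We first establish a fractional version (Sections~\ref{sec:frac} and~\ref{sec:local}). We round it to a proper colouring when the graph has $O(k)$ vertices (Section~\ref{sec:round}). We then show that every $k$-fragile graph has a set of $O(k)$ vertices that meets few edges (Section~\ref{sec:set}), and we colour this set last.

For $X\subseteq V(G)$, let $e(X)$ be the number of edges with both ends in $X$, and let $N[X]$ consist of $X$ and its neighbours. For a real function $w$ we write $w(X)=\sum_{v\in X}w(v)$, and $x^+$ means $\max(x,0)$. A \emph{separation} of $G$ is a partition $(A,S,B)$ of $V(G)$ such that $A$ and $B$ are non-empty and no edge joins them. Its \emph{order} is $|S|$.

Let $K\ge0$, and suppose that $G$ has no $K$-connected subgraph (for $K=0$ this means that $G$ is null). We use two immediate consequences.
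\begin{itemize}
\item[(F1)] Every clique of $G$ has at most $K$ vertices, and every non-complete induced subgraph of $G$ has a separation of order less than $K$.
\item[(F2)] If a clique $Q$ is complete to a set $U\subseteq V(G)\setminus Q$, then $G[U]$ has no $(K-|Q|)$-connected subgraph.
\end{itemize}

\subsection{Fractional colouring and average degree}\label{sec:frac}

By linear programming duality, the fractional chromatic number $\chi_f(G)$ is the maximum of $g(V(G))$ over all functions $g\ge0$ with $g(I)\le1$ for every independent set $I$.

Let $L$ assign to each vertex a subset of a finite set $\Gamma$ of colours, and put $V_c=\{v: c\in L(v)\}$. A \emph{fractional $L$-colouring} consists of a random independent set $I_c\subseteq V_c$ for each $c\in\Gamma$, such that $\sum_c\Pr(v\in I_c)=1$ for every vertex $v$.

\begin{theorem}\label{th:frac}
Let $0\le a\le1$ and $b\ge0$. Let $G$ be a graph such that $\chi_f(G[U])\le a|U|+b$ whenever $U\subseteq N[v]$ for some vertex $v$. Suppose that every $X\subseteq V(G)$ satisfies
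\[
(2-a)\sum_{v\in X}|L(v)|\ \ge\ 2e(X)+(b+1)|X|.
\]
Then $G$ has a fractional $L$-colouring.
\end{theorem}

The proof exchanges vertices in optimal independent sets, as do the arguments of Fajtlowicz~\cite{Fajtlowicz} and of Molloy and Reed~\cite[Chapter~21]{MR}. Here the vertices carry weights, and the way we measure the gain of an exchange resembles Berman's analysis of local search~\cite{Berman}. We compare two optimal sets, and the following lemma handles the tree components of their union.

\begin{lemma}\label{l:tree}
Let $T$ be a tree with positive vertex weights $w$. Suppose that $w(U)\le w(N(U))$ for every set $U$ contained in one side of the bipartition of $T$. For adjacent $u,v$, put
\[
g(u,v)=\frac{w(u)-w(N(u)\setminus\{v\})}{w(v)}.
\]
Then we can choose a neighbour $p(u)$ of each vertex $u$ so that $\sum_{u\in V(T)}g(u,p(u))^+\ge2$.
\end{lemma}

\begin{proof}
The hypothesis implies that $T$ has at least two vertices. Root $T$ at a vertex $z$ of maximum weight, and scale so that $w(z)=1$. For $u\ne z$, let $p(u)$ be the parent of $u$. Let $F(u)$ be the sum of $g(x,p(x))^+$ over $u$ and its descendants $x$. Let $c(u)$ be the total weight of the children of $u$, and put $\rho(u)=\min(1,c(u)/w(u))$. We claim that
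\begin{equation}\label{eq:F}
F(u)\ \ge\ (1-\rho(u))\frac{w(u)}{w(p(u))}+\rho(u)\ \ge\ \min\left(1,\frac{w(u)}{w(p(u))}\right).
\end{equation}
Indeed, the first term in the middle equals $g(u,p(u))^+$. By induction from the leaves, the children $x$ of $u$ satisfy $\sum_xF(x)\ge\sum_x\min(1,w(x)/w(u))\ge\rho(u)$. This gives the first inequality. The second holds because the middle expression is a convex combination.

Let $v_1,\dots,v_d$ be the children of $z$, with weights $w_1\ge\dots\ge w_d$, and let $p(z)=v_1$. Put $f_i=(w_i-c(v_i))^+$ and $f=\sum_if_i$. The hypothesis applied to $\{v_i:f_i>0\}$ gives $f\le1$. Since $\rho(v_i)=(w_i-f_i)/w_i$, inequality~\eqref{eq:F} gives $F(v_i)\ge f_i+(w_i-f_i)/w_1$. The sum in the statement is therefore at least
\[
f+\frac{\sum_iw_i-f}{w_1}+\frac{1-\sum_{i\ge2}w_i}{w_1}=1+f+\frac{1-f}{w_1}.
\]
This is at least $2$, because $f\le1$ and $w_1\le1$.
\end{proof}

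\begin{proof}[Proof of Theorem~\ref{th:frac}]
We may assume that $G$ is non-null. Let $\mathcal P$ be the polytope of all vectors $(\sum_c\Pr(v\in I_c))_{v\in V(G)}$, where each $I_c$ is a random independent subset of $V_c$. Decreasing a coordinate of a point of $\mathcal P$ to a non-negative value gives another point of $\mathcal P$. Let $\theta$ be largest such that $(\theta,\dots,\theta)\in\mathcal P$. No list is empty, so $\theta>0$. It is enough to prove that $\theta\ge1$.

The point $(\theta,\dots,\theta)$ lies on the boundary of $\mathcal P$, so it maximises some non-zero linear function $w$ over $\mathcal P$. Each coordinate can be decreased, so $w\ge0$. Let $X=\{v:w(v)>0\}$. From now on we work in $G[X]$, and we intersect all sets $V_c$ and $I_c$ with $X$.

Choose random sets $I_c$ giving the point $(\theta,\dots,\theta)$, and write $\mu(c,I)=\Pr(I_c=I)$. We consider only pairs $(c,I)$ with $\mu(c,I)>0$. By the choice of $w$, in such a pair $I$ has maximum weight among the independent subsets of $V_c$. Comparing $I$ with $(I\setminus N[U])\cup U$, we obtain
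\begin{equation}\label{eq:swap}
w(U)\le w(I\cap N[U])\qquad\text{for every independent set }U\subseteq V_c.
\end{equation}
For $v\in I$ and $u\in N[v]$, define
\[
g_I(u,v)=\frac{w(u)-w\big((I\cap N[u])\setminus\{v\}\big)}{w(v)}.
\]

\begin{claim}\label{c:local}
For every pair $(c,I)$ and every $v\in I$, we have $\sum_{u\in N[v]\cap V_c}(g_I(u,v)-a)^+\le b$.
\end{claim}

\begin{proof}
Let $R$ be the set of all $u\in N[v]\cap V_c$ with $g_I(u,v)>a$. If $U\subseteq R$ is independent, then by~\eqref{eq:swap},
\[
w(U)\le w(v)+\sum_{u\in U}w\big((I\cap N[u])\setminus\{v\}\big),
\]
that is, $\sum_{u\in U}g_I(u,v)\le1$. Hence $\sum_{u\in R}g_I(u,v)\le\chi_f(G[R])\le a|R|+b$.
\end{proof}

Now consider two pairs $(c,I)$ and $(d,J)$, possibly with $c=d$. Let $\mathcal B(I,J)$ be the bipartite graph whose sides are disjoint copies of $I$ and $J$, in which $v\in I$ is joined to $u\in J$ when $u\in N[v]$. Put
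\[
\sigma(c,I,J)=\sum_{v\in I}\ \sum_{u\in J\cap N[v]\cap V_c}(g_I(u,v)-a)^+.
\]

\begin{claim}\label{c:pair}
We have $(2-a)\big(|I\cap V_d|+|J\cap V_c|\big)\le2|E(\mathcal B(I,J))|+\sigma(c,I,J)+\sigma(d,J,I)$.
\end{claim}

\begin{proof}
Call a vertex on the side $I$ \emph{active} if it lies in $V_d$, and a vertex on the side $J$ \emph{active} if it lies in $V_c$. Each term of the inequality is a sum over the components of $\mathcal B(I,J)$, so we check it for one component $T$. If $T$ has a cycle or an inactive vertex, then it has at least as many edges as active vertices, and we are done.

Otherwise $T$ is a tree all of whose vertices are active. By~\eqref{eq:swap} for $(c,I)$ and for $(d,J)$, Lemma~\ref{l:tree} applies to $T$. Its function $g(u,v)$ equals $g_I(u,v)$ if $v$ is on the side $I$, and $g_J(u,v)$ otherwise. Thus $T$ contributes at least $2-a|V(T)|$ to $\sigma(c,I,J)+\sigma(d,J,I)$. Adding $2|E(T)|=2|V(T)|-2$ gives $(2-a)|V(T)|$, as required.
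\end{proof}

Multiply the inequality of Claim~\ref{c:pair} by $\mu(c,I)\mu(d,J)$ and sum over both pairs. Recall that the pairs with a given colour have total mass $1$, and that the pairs whose set contains a given vertex have total mass $\theta$. So each of $|I\cap V_d|$ and $|J\cap V_c|$ sums to $\theta\sum_{v\in X}|L(v)|$, and $|E(\mathcal B(I,J))|$ sums to $\theta^2(2e(X)+|X|)$. By Claim~\ref{c:local}, each $\sigma$-term sums to at most $\theta b\sum_{(c,I)}\mu(c,I)|I|=\theta^2b|X|$. Dividing by $2\theta$, we obtain
\begin{equation}\label{eq:theta}
(2-a)\sum_{v\in X}|L(v)|\ \le\ \theta\big(2e(X)+(b+1)|X|\big).
\end{equation}
Since $X\ne\emptyset$, the hypothesis gives $\theta\ge1$.
\end{proof}

\subsection{Fractional colouring of fragile graphs}\label{sec:local}

We now find values of $a$ and $b$ for which Theorem~\ref{th:frac} applies to fragile graphs.

\begin{lemma}\label{l:two}
Let $G$ have no $K$-connected subgraph and no independent set of size three. Let $p\ge0$, and let $h$ be a real function on $V(G)$ with $h\le p$ and $h(u)+h(v)\le2p/3$ for all distinct non-adjacent $u,v$. Then $h(V(G))\le pK$.
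\end{lemma}

\begin{proof}
We use induction on $K$, the case $K=0$ being trivial. In any separation $(A,S,B)$ of $G$, both $A$ and $B$ are cliques. So $|V(G)|\le3K$ by~(F1).

The set $Q=\{v:h(v)>p/3\}$ is a clique. If its vertices can be matched to distinct non-neighbours, then $h(V(G))\le p|V(G)|/3\le pK$. Otherwise, by Hall's theorem, there is a minimal set $Q_0\subseteq Q$ such that the set $R$ of vertices outside $Q_0$ with a non-neighbour in $Q_0$ is smaller than $Q_0$. By minimality, all but one of the vertices of $Q_0$ can be matched to distinct non-neighbours, and this matching covers $R$. Hence $h(Q_0\cup R)\le p|Q_0|$. The remaining vertices are complete to $Q_0$, so by~(F2) and induction they contribute at most $p(K-|Q_0|)$.
\end{proof}

\begin{lemma}\label{l:local}
If $G$ has no $K$-connected subgraph, then $\chi_f(G)\le\frac14|V(G)|+\frac34K$.
\end{lemma}

\begin{proof}
Let $g\ge0$ have sum at most $1$ on every independent set, and put $f=4g-1$. We must show that $f(V(G))\le3K$. By deleting vertices, we may assume that $f>0$. Every independent set $I$ satisfies $f(I)\le4-|I|$, and in particular $|I|\le3$.

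If $G$ is complete, then $f(V(G))\le3|V(G)|\le3K$. Otherwise let $(A,S,B)$ be a separation with $|S|\le K$. We may assume that $B$ is a clique and that the maximum $m$ of $f$ on $B$ is at most $1$. Indeed, if one side is not a clique, then the other side is a clique and each of its vertices lies in an independent triple. If both sides are cliques, then the two maxima add up to at most~$2$.

Let $Q=\{v\in S:f(v)>1\}$. This is a clique, and none of its vertices lies in an independent triple. It follows that $G[A\cup Q]$ has no independent triple. Let $Q_1$ be the set of vertices of $Q$ with a non-neighbour in $B$, and let $Q_2=Q\setminus Q_1$. Then $Q_1$ is complete to $A$, and $f\le2$ on $Q_1$. Define
\[
h=f\ \text{ on }A,\qquad h=f-1\ \text{ on }Q_1,\qquad h=f-1-m\ \text{ on }Q_2.
\]
On each of the three sets we have $h\le2-m$. Two non-adjacent vertices of $A\cup Q$ either both lie in $A$, or lie one in $A$ and one in $Q_2$. In both cases their values of $h$ add up to at most $1-m\le\frac23(2-m)$. So $h(A\cup Q)\le(2-m)K$ by Lemma~\ref{l:two}. Since $B\cup Q_2$ is a clique,
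\[
f(V(G))\le h(A\cup Q)+|S|+m|B\cup Q_2|\le(2-m)K+K+mK=3K.\qedhere
\]
\end{proof}

In an oriented graph, $e(X)$ is at most the sum of the out-degrees $d^+(v)$ over $v\in X$. Theorem~\ref{th:frac} with $a=1/4$ and $b=3K/4$ therefore gives the following.

\begin{corollary}\label{c:frac}
Let $G$ have no $K$-connected subgraph. If $G$ has an orientation such that $7|L(v)|\ge8d^+(v)+3K+4$ for every vertex $v$, then $G$ has a fractional $L$-colouring.
\end{corollary}

\subsection{Graphs with $O(k)$ vertices}\label{sec:round}

To obtain a proper colouring, we average fractional colourings of small random subgraphs and apply a matching theorem for hypergraphs. A similar strategy is used for perfect matchings in~\cite{AFHRRS}.

A \emph{fractional matching} in a hypergraph is a function $\varphi\ge0$ on the edges with $\sum_{e\ni x}\varphi(e)\le1$ for every vertex $x$. We need the following form of the Frankl--R\"odl--Pippenger theorem, due to Kahn~\cite{Kahn}.

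\begin{theorem}\label{th:kahn}
For all $s\ge2$ and $\xi>0$ there is $\delta>0$ with the following property. If an $s$-uniform hypergraph has a fractional matching $\varphi$ with $\sum_{e\ni x,y}\varphi(e)\le\delta$ for all distinct vertices $x,y$, then it has a matching with at least $(1-\xi)\sum_e\varphi(e)$ edges.
\end{theorem}

We also use Hoeffding's inequality~\cite{Hoeffding}. If $Z$ is a uniformly random $r$-subset of an $n$-set and $W$ is fixed, then each of the events
\[
|Z\cap W|\ge(|W|/n+\eta)r\qquad\text{and}\qquad|Z\cap W|\le(|W|/n-\eta)r
\]
has probability at most $e^{-2\eta^2r}$. Conditionally on $v\in Z$, the first bound holds for $Z\setminus\{v\}$ in place of $Z$, since $(r-1)/(n-1)\le r/n$.

\begin{lemma}\label{l:sample}
Let $H$ be a $k$-fragile graph on $n$ vertices, and let $\eta\ge1/n$. Let $r$ and $K$ be integers with $2\le r\le n$ and $K\ge(k/n+2\eta)r+1$. If $Z$ is a uniformly random $r$-subset of $V(H)$, then $H[Z]$ has a $K$-connected subgraph with probability at most $\frac{r+2}{\eta}e^{-2\eta^2r}$.
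\end{lemma}

\begin{proof}
Write $t(U)=|U|-k$. We may assume that $t(V(H))>\eta n$, since otherwise $K>r$. We build a binary tree whose nodes are labelled by vertex sets, with root $V(H)$. A node $U$ is a leaf if $t(U)\le\eta n$. Otherwise $|U|\ge k+2$, so $H[U]$ has a separation $(A_U,S_U,B_U)$ of order at most $k$. Moving vertices into $S_U$, we may assume that $|S_U|=k$, and by symmetry that $|A_U|\ge|B_U|$. We give $U$ the \emph{large child} $A_U\cup S_U$ and the \emph{small child} $B_U\cup S_U$.

The values of $t$ at the children are $|A_U|$ and $|B_U|$, and they add up to $t(U)$. Since $|A_U|>\eta n/2$, at most $2/\eta$ leaves are large children. Summing $2|A_U||B_U|=t(U)^2-|A_U|^2-|B_U|^2$ over the internal nodes gives $\sum_U2|A_U||B_U|\le n^2$, and so $\sum_U|B_U|\le n/\eta$.

For an internal node $U$, let $W_U$ be its small child if that child is a leaf, and let $W_U=S_U$ otherwise. Consider the following two events.
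\begin{itemize}
\item[(i)] Some leaf that is a large child contains at least $K$ vertices of $Z$.
\item[(ii)] For some internal node $U$, we have $Z\cap B_U\ne\emptyset$ and $|Z\cap W_U|\ge K$.
\end{itemize}
All leaves and all sets $W_U$ have size at most $k+\eta n$. So (i) has probability at most $\frac2\eta e^{-2\eta^2r}$, and (ii) has probability at most $\sum_U|B_U|\frac rne^{-2\eta^2r}\le\frac r\eta e^{-2\eta^2r}$.

Suppose that neither event occurs, and that $H[X]$ is $K$-connected for some $X\subseteq Z$. We descend from the root through nodes that contain $X$. At an internal node $U$, we move to the large child if $X\cap B_U=\emptyset$. Otherwise $|X\cap W_U|<K$, as (ii) fails. Then $X\cap S_U$ is too small to separate $H[X]$, so $X$ lies in the small child, and we move there. This child is not a leaf, because $|X|>K$. The descent therefore ends in a leaf that is a large child, and (i) occurs, a contradiction.
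\end{proof}

\begin{lemma}\label{l:dense}
Let $0<\eps\le1$, let $C$ be a positive integer, and let $k$ be sufficiently large in terms of $\eps$ and $C$. Let $H$ be a $k$-fragile graph on at most $Ck$ vertices, with an orientation and lists $L$ such that
\[
7|L(v)|\ge8d^+(v)+(3+\eps)k\qquad\text{for every vertex }v.
\]
Then $H$ is $L$-colourable.
\end{lemma}

\begin{proof}
We first bound the number of colours by a standard argument. Write $L(X)=\bigcup_{v\in X}L(v)$, and choose $X\subseteq V(H)$ maximising $|X|-|L(X)|$. Then $|L(X)|\le|X|$. By Hall's theorem, the vertices outside $X$ can be given distinct colours from their lists, none of them in $L(X)$. So it suffices to colour $H[X]$, and we may assume that at most $Ck$ colours appear in the lists. Add unused colours, and then isolated vertices whose lists contain all colours, until both $V(H)$ and the set $\Gamma$ of colours have size $n=Ck$.

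Let $\eta=\eps/(100C)$. Fix an integer $r\ge1/\eta$, independent of $k$, so large that
\[
\xi:=\left(\frac{r+2}{\eta}+2r\right)e^{-2\eta^2r}\qquad\text{satisfies}\qquad2\xi(r+1)C\le\eta/4.
\]
Reserve each colour independently with probability $\eta$. All lists have size at least $3k/7$. So for large $k$ there is an outcome in which at most $2\eta n$ colours are reserved and every list contains at least $\eta k/4$ reserved colours. Fix this outcome, and let $L'(v)$ be the set of unreserved colours in $L(v)$. It is enough to $L'$-colour all but at most $\eta k/4$ vertices, since the others can then receive distinct reserved colours.

Let $K=\lceil(k/n+2\eta)r\rceil+1$. Choose $r$-sets $Z\subseteq V(H)$ and $\Delta\subseteq\Gamma$ uniformly and independently. Call $(Z,\Delta)$ \emph{good} if $H[Z]$ has no $K$-connected subgraph, and every $v\in Z$ has at most $(d^+(v)/n+\eta)r$ out-neighbours in $Z$ and satisfies $|L'(v)\cap\Delta|\ge(|L'(v)|/n-\eta)r$. By Lemma~\ref{l:sample} and Hoeffding's inequality, $(Z,\Delta)$ is good with probability at least $1-\xi$. In that case, every $v\in Z$ satisfies
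\begin{align*}
7|L'(v)\cap\Delta|\ \ge\ \left(\frac{7|L(v)|}{n}-21\eta\right)r
&\ \ge\ \left(\frac{8d^+(v)+3k}{n}+79\eta\right)r\\
&\ \ge\ 8\left(\frac{d^+(v)}{n}+\eta\right)r+3K+4.
\end{align*}
By Corollary~\ref{c:frac}, we may fix for each good pair a fractional colouring $(I_c)_{c\in\Delta}$ of $H[Z]$ from the lists $L'(v)\cap\Delta$.

Let $D$ be a set of $(r-1)n$ new elements, and consider the following experiment. Choose $(Z,\Delta)$ as above, and stop with no output if it is not good. Otherwise choose $c\in\Delta$ uniformly, sample $I_c$, and choose a uniformly random set $D'\subseteq D$ of size $r-|I_c|$. Output $\{c\}\cup I_c\cup D'$. The possible outputs form an $(r+1)$-uniform hypergraph on the $(r+1)n$ elements of $\Gamma\cup V(H)\cup D$. Let $\varphi(e)$ be $n$ times the probability that the output is $e$.

Given a good pair, each element of $Z\cup\Delta$ lies in the output with probability $1/r$. Hence $|I_c|$ has mean $1$, and each element of $D$ lies in the output with probability $1/n$. Overall, every element lies in the output with probability at most $1/n$. So $\varphi$ is a fractional matching, and its total weight is at least $(1-\xi)n$. Two distinct elements both lie in the output with probability at most $r^2/n^2$, so the edges containing them have total weight at most $r^2/n$.

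For large $k$, Theorem~\ref{th:kahn} now gives a matching with at least $(1-2\xi)n$ edges. It misses at most $2\xi(r+1)n\le\eta k/4$ elements. For each edge $\{c\}\cup I\cup D'$ of the matching, we give colour $c$ to the vertices of $I$. This is the required partial $L'$-colouring.
\end{proof}

\subsection{A small set meeting few edges}\label{sec:set}

For $Y\subseteq V(G)$, let $i(Y)$ be the number of edges with at least one end in $Y$. The notion of cost in the next proof is modelled on the cost of a template in~\cite{CPST,GN,Nguyen}.

\begin{lemma}\label{l:set}
Let $\gamma$ be admissible and let $\eps>0$. There is an integer $C$ such that, for all sufficiently large $k$, every non-null $k$-fragile graph $G$ has a non-empty set $Y$ of at most $Ck$ vertices with $i(Y)\le(\gamma+\eps)k|Y|$.
\end{lemma}

\begin{proof}
Let $k$ be so large that every $k$-fragile graph has at most $\gamma k$ times as many edges as vertices.

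\begin{claim}\label{c:peel}
If $B\subseteq U\subseteq V(G)$ and $B$ has at most $k$ neighbours in $U\setminus B$, then at most $\gamma k|B|$ edges of $G[U]$ meet $B$.
\end{claim}

\begin{proof}
Let $S$ be the set of these neighbours, and let $m$ be the number of these edges. Gluing $j$ copies of $G[B\cup S]$ along $S$ gives a $k$-fragile graph. Hence $jm\le\gamma k(j|B|+k)$ for all $j$, and the claim follows as $j\to\infty$.
\end{proof}

Put $t=\lceil15+20/\eps\rceil$, $D=5t/\eps$ and $C=\lceil3D\rceil$. If $|V(G)|\le Ck$, we take $Y=V(G)$. So assume otherwise.

A \emph{piece} is a pair $(W,P)$ of disjoint vertex sets. We call $W$ its \emph{interior}, and the vertices of $P$ its \emph{marks}. An edge is \emph{loose} for the piece if it joins $W$ to a vertex outside $W\cup P$. The \emph{cost} of the piece is $2k|P|$ plus its number of loose edges. A piece is \emph{good} if $|W|\ge Dk$ and its cost is at most $tk^2$. The piece $(V(G),\emptyset)$ is good, so we may choose a good piece $(W_0,P_0)$ with $|W_0|$ minimum.

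We maintain a collection of pieces with disjoint interiors, a set $Y$ of vertices and a set $F$ of edges. At the start the only piece is $(W_0,P_0)$, the set $Y$ is empty, and $F$ consists of the loose edges of $(W_0,P_0)$. To \emph{peel} a set $B\subseteq W\cup P$ from a piece $(W,P)$ means to add $B\cap W$ to $Y$, to add to $F$ the edges of $G[W\cup P]$ that meet $B$, and to replace the piece by $(W\setminus B,P\setminus B)$.

As long as $|Y|<Dk$ and there are at most $t$ pieces, we take any piece $(W,P)$ of the collection and perform one step. If $|W|\le2Dk$, we peel $W\cup P$. Otherwise, by~(F1), the graph $G[W\cup P]$ has a separation $(A,S,B)$ with $|S|\le k$ and $|A\cap W|\ge|B\cap W|$. If $|B\cap W|\le2Dk$, we peel $B$. If not, we \emph{split} the piece, replacing it by
\[
\big(A\cap W,\ (A\cap P)\cup S\big)\qquad\text{and}\qquad\big(B\cap W,\ (B\cap P)\cup S\big).
\]

Before the first split, the only piece satisfies $|W|+|Y|\ge Dk$. After it, every piece satisfies $|W|+|Y|>2Dk$. So all interiors are non-empty while the process runs, and each peeling shrinks a piece. There are at most $t$ splits, so the process ends.

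At all times, $F$ contains every loose edge of every current piece and every edge meeting $Y$. Indeed, a split creates no new loose edge, and the loose edges created by a peeling are added to $F$. An edge meeting a peeled set $B\cap W$ either was loose or is added to $F$.

Count marks separately in each piece. A split increases their number by at most $2k$. So the marks that have been peeled and those still present together number at most $M=|P_0|+2kt$. Let $\ell$ be the number of loose edges of $(W_0,P_0)$. Then $\ell+2kM\le5tk^2$. By Claim~\ref{c:peel}, and since $\gamma\le2$,
\[
|F|\le\ell+\gamma k(|Y|+M)\le\gamma k|Y|+5tk^2.
\]

Suppose that the process ends with $|Y|<Dk$. Then there are $t+1$ pieces, and each has an interior of size more than $Dk$ and less than $|W_0|$. The interiors are disjoint, so an edge is loose for at most two pieces. The total cost is therefore at most
\[
2|F|+2kM\le4Dk^2+15tk^2=(15+20/\eps)tk^2\le t^2k^2.
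\]
So one of the pieces is good, contrary to the choice of $(W_0,P_0)$.

Hence the process ends with $|Y|\ge Dk$. The last step adds at most $2Dk$ vertices to $Y$, so $|Y|\le Ck$. Finally, $i(Y)\le|F|\le\gamma k|Y|+\eps Dk^2\le(\gamma+\eps)k|Y|$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{th:main2}]
We may assume that $\eps\le1$. Let $C$ be given by Lemma~\ref{l:set} for $\gamma$ and $\eps/2$. Let $k\ge4/\eps$ be large enough for that lemma, and for Lemma~\ref{l:dense} with $\eps$ and $C$. Put $q=\left(\frac{8\gamma+3}{7}+\eps\right)k$ and $\lambda=\lceil(\gamma+\eps/2)k\rceil$. Then $7q\ge8\lambda+(3+\eps)k$.

Let $G$ be a non-null $k$-fragile graph with lists of size at least $q$. We colour it by induction on $|V(G)|$. Let $Y$ be a smallest non-empty set with $i(Y)\le\lambda|Y|$. By Lemma~\ref{l:set}, it exists and $|Y|\le Ck$. For $v\in Y$, let $d_0(v)$ be the number of neighbours of $v$ outside $Y$. By the minimality of $Y$, every non-empty $X\subseteq Y$ satisfies
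\[
e(X)+\sum_{v\in X}d_0(v)=i(Y)-i(Y\setminus X)\le\lambda|X|.
\]
By Hall's theorem, we can assign each edge of $G[Y]$ to one of its ends so that each vertex $v$ receives at most $\lambda-d_0(v)$ edges. In other words, $G[Y]$ has an orientation with $d^+(v)\le\lambda-d_0(v)$ for all $v\in Y$.

Colour $G\setminus Y$ by induction. For $v\in Y$, let $L(v)$ be the set of colours in its list that do not appear on its neighbours. Then
\[
7|L(v)|\ge7q-7d_0(v)\ge8(\lambda-d_0(v))+(3+\eps)k\ge8d^+(v)+(3+\eps)k.
\]
By Lemma~\ref{l:dense}, the colouring extends to $Y$.
\end{proof}

\section{Conclusion and open questions}\label{sec:c}

\subsection{Reed's bound and average degree}

Let $\mad(G)$ be the maximum average degree of a subgraph of $G$. Kelly and Postle~\cite{KP} conjectured that Reed's conjectured bound $\chi\le\lceil(\Delta+1+\omega)/2\rceil$ holds even with $\mad$ in place of the maximum degree $\Delta$. The proof of Theorem~\ref{th:frac} gives fractional results in this direction.

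The derivation of~\eqref{eq:theta} needs no assumption on the lists except that they are non-empty. If all lists consist of the same single colour, then $\theta=1/\chi_f(G)$. So, under the hypothesis of Theorem~\ref{th:frac} on neighbourhoods,
\[
\chi_f(G)\le\frac{\mad(G)+1+b}{2-a}.
\]
Every graph $H$ satisfies $\chi(H)\le(|V(H)|+\omega(H))/2$, as a maximal matching in its complement shows. Hence every graph $G$ satisfies
\[
\chi_f(G)\le\tfrac23(\mad(G)+1)+\tfrac13\omega(G).
\]
If all neighbourhoods in $G$ induce perfect graphs, we may take $a=0$ and $b=\omega(G)$, and we obtain $\chi_f(G)\le(\mad(G)+1+\omega(G))/2$. Finally, Lemma~\ref{l:local} and Theorem~\ref{th:bk} show that $k$-fragile graphs satisfy $\chi_f\le\frac{47}{21}k+1$ for every $k\ge2$.

\subsection{Towards $2k$ colours}

Our constant exceeds $2$ for two reasons. The first is the value of $\gamma$. A recent preprint of Krone~\cite{KroneAvg} shows that average degree at least $3.109k-1$ forces a $(k+1)$-connected subgraph. With this input, Theorem~\ref{th:main2} replaces $9k/4$ by $2.206k$. The value $\gamma=3/2$ conjectured by Mader~\cite{Mader79} gives $(15/7+o(1))k$.

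The second is Lemma~\ref{l:local}. With $\gamma=3/2$, the values $a=0$ and $b=k+1$ would give the constant $2$. But they do not satisfy the hypothesis on neighbourhoods. To see this, replace each vertex of a $5$-cycle by a clique of size $s$, and add a vertex adjacent to all the others. The resulting graph is $(2s+1)$-fragile and has fractional chromatic number $5s/2+1$.

Does the conclusion of Theorem~\ref{th:frac} nevertheless hold for every graph $G$ with $a=0$ and $b=\omega(G)$? If so, the rest of our proof would give $(\gamma+1/2+o(1))k$ colours for every admissible $\gamma$.

\subsection{Independent sets}

Every non-null $k$-fragile graph $G$ satisfies $(2k+1)\alpha(G)\ge|V(G)|+k$. This is clear when $G$ is complete. Otherwise, take a separation $(A,S,B)$ of order at most $k$, and add the inequalities for $G[A]$ and $G[B]$. So comparing the order with the independence number cannot give a lower bound above $2k+1$.

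\subsection{The chromatic number of the subgraph}

Polavarapu~\cite{Polavarapu}, refining~\cite{Nguyen}, proved Thomassen's conjecture that every graph of chromatic number more than $3k$ has a $(k+1)$-connected subgraph of chromatic number more than $k$. Our argument gives no control over the chromatic number of the subgraph that it finds. Can $3k$ be replaced by $9k/4$ in this statement too, when $k$ is large?

\end{document}
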